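\documentclass[a4paper]{amsart}

\usepackage{latexsym,amssymb,amsmath,amsthm,amsfonts}

\newcommand{\kk}{\Bbbk}
\newcommand{\Ga}{{\mathbb G}_{a}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Lemma]{Remark}

\title[Degree and size of separating sets]
{The degree and the size of separating sets for the basic $\Ga$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $V_n$ be the indecomposable representation of dimension $n+1$ of the additive group in characteristic zero. Elmer and Kohls found a separating set for $V_n$ with about $\frac38n^2$ elements, of degree at most $2n+1$. We determine the optimal degree bound for all $n\ge2$: it is $n+1$ for odd $n$ and $\frac n2+1$ for even $n$, except that it is $7$ for $n=5$ and $5$ for $n=6$. We also give an explicit separating set with $\lceil 3n/2\rceil$ elements, and prove that over an algebraically closed field every separating set has at least $\lceil 3n/2\rceil-1$ elements.\\

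\noindent{\bf Keywords:} Separating invariants, degree bounds, Weitzenb\"ock derivation, binary forms, connectedness theorem.\\
{\bf AMS Classification:} 13A50, 13N15
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a group $G$ acts linearly on a vector space $V$ over a field $K$, and that we wish to tell whether two given vectors lie in different orbits. Any element of the algebra $K[V]^G$ of invariant polynomials which takes different values on them settles the matter. A generating set of $K[V]^G$ always contains such a witness if one exists, but generating sets tend to be large and hard to find. The following notion, due to Derksen and Kemper \cite[Definition~2.3.8]{DerksenKemper}, retains only what this test requires.

\begin{Def}
An invariant $f$ \emph{separates} $v,v'\in V$ if $f(v)\ne f(v')$. A subset $S\subseteq K[V]^G$ is a \emph{separating set} if any two points separated by some invariant are separated by an element of $S$.
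\end{Def}

The cost of the test depends on the number of invariants in $S$ and on their degrees, and both have been studied. Degree bounds are the subject of \cite{KohlsKraft}. A generic projection argument shows that a finitely generated invariant ring of dimension $d$ has a separating set with $2d+1$ elements \cite[Proposition~5.1.1]{DufresneThesis}, although it does not exhibit one. Lower bounds on the size have been obtained from connectedness theorems and local cohomology, by Dufresne \cite{DufresneRefl} and Dufresne and Jeffries \cite{DufresneJeffries} for finite groups, and by Elmer \cite{Elmer} for matrix invariants.

For the rest of the article, $\kk$ is a field of characteristic zero and $\Ga$ is its additive group. We consider both questions for the indecomposable representations of $\Ga$.

\begin{Def}
The \emph{basic action} of $\Ga$ on $V_n:=\kk^{n+1}$ is given by
\[
(\tau*v)_i=\sum_{l=0}^i\frac{\tau^l}{l!}v_{i-l}\qquad\text{for }\tau\in\Ga,\ v=(v_0,\ldots,v_n),\ i=0,\ldots,n.
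\]
\end{Def}

We write $R_n:=\kk[x_0,\ldots,x_n]=\kk[V_n]$. The invariant ring $A_n$ has dimension $n$, and it is the kernel of the Weitzenb\"ock derivation
\[
D:=x_0\frac{\partial}{\partial x_1}+\ldots+x_{n-1}\frac{\partial}{\partial x_n}.
\]
Let $\beta_n$ be the least $d$ such that the invariants of degree at most $d$ form a separating set for $A_n$, and let $\gamma_n$ be the least size of a separating set.

Elmer and Kohls \cite{ElmerKohls} constructed a separating set $E_n$ with about $\frac38n^2$ elements, and obtained $\beta_n\le2n+1$. Dufresne, Elmer and Sezer \cite{DES} extended the construction to decomposable representations; for $V_n$ their set is again $E_n$. The variety of unseparated pairs was described in \cite{DufresneKohls} and \cite{DufresneKraft}. As far as we know, the best bounds on $\gamma_n$ have been the general ones, $n\le\gamma_n\le2n+1$, together with the result of Dufresne and Kohls \cite{DufresneKohls} that $\gamma_n\ge n+1$ for $n=6,10,14,\ldots$. Here we determine $\beta_n$ exactly, and, over an algebraically closed field, $\gamma_n$ up to an error of one.

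The results are stated in Section~\ref{ResultsSection}. Section~\ref{CriterionSection} gives a criterion for separation. We use it in Section~\ref{ConstructionSection} to construct a small separating set, and in Section~\ref{SizeSection} we prove the lower bound on the size. The value of $\beta_n$ is found in Section~\ref{DegreeSection}, subject to a technical lemma whose proof occupies Section~\ref{PivotSection}.

\section{Background and statement of results}\label{ResultsSection}

Throughout we put
\[
c:=\lceil n/2\rceil\qquad\text{and}\qquad J_m:=(x_0,\ldots,x_{m-1})R_n,
\]
so that $J_0=0$. We regard $R_m$ and $A_m$ as subrings of $R_n$ and $A_n$ for $m\le n$. Give $x_i$ the \emph{weight} $i$. Then $A_n$ is graded by degree and by weight.

By Roberts' isomorphism, $A_n$ is the algebra of covariants of a binary form of degree $n$. We need the following classical facts, see \cite{Hilbert,Olver}. Let $N_n(d,p)$ be the number of monomials of degree $d$ and weight $p$ in $R_n$.
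\begin{enumerate}
\item[(C1)] The space of invariants of degree $d$ and weight $p$ in $A_n$ is zero if $2p>nd$. Otherwise it has dimension $N_n(d,p)-N_n(d,p-1)$.
\item[(C2)] If $0\le e\le nd-2p$, every such invariant equals $D^ez$ for some $z\in R_n$ of degree $d$ and weight $p+e$.
\item[(C3)] The algebras $A_2,A_3,A_4$ are generated by $2,4,5$ elements of degree at most $2,4,3$ respectively.
\end{enumerate}
We also use two results of Elmer and Kohls.

\begin{Prop}[{\cite[Proposition~3.1 and Lemma~5.4]{ElmerKohls}}]\label{EK}\
\begin{enumerate}
\item[(a)] The image of $A_n$ in $R_n/J_c$ is $\kk$ if $n$ is odd, $\kk[x_c^2]$ if $n\equiv2\bmod4$, and $\kk[x_c^2,x_c^3]$ if $n\equiv0\bmod4$.
\item[(b)] For even $m\ge2$ there is $w_m\in A_{2m}$, of degree $3$ and weight $3m$, with $w_m\equiv x_m^3\bmod J_m$.
\end{enumerate}
\end{Prop}

The invariant $w_m$ is given explicitly in \cite{ElmerKohls} as a semitransvectant. Our first result is the optimal degree bound.

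\begin{Theorem}\label{DegreeTheorem}
We have $\beta_5=7$ and $\beta_6=5$. For all other $n\ge2$,
\[
\beta_n=\begin{cases}n+1&\text{if $n$ is odd},\\ \frac n2+1&\text{if $n$ is even}.\end{cases}
\]
\end{Theorem}

To describe our separating set we need a family of quadratic forms. For $m,e\ge0$ put $k:=2m+e$, $\alpha:=\lfloor e/2\rfloor$ and
\begin{gather*}
P(X):=\frac{(-1)^\alpha}{2\cdot e!}\Big(\frac k2-X\Big)^{e-2\alpha}\ \prod_{l=0}^{\alpha-1}(X-l)(k-X-l),\\
q_{m,e}:=\sum_{l=0}^k(-1)^lP(l)\,x_lx_{k-l}.
\end{gather*}
We abbreviate $f_m:=q_{m,0}$, $s_m:=q_{m,1}$ and $t_m:=q_{m,2}$. For $m\ge1$, the $f_m$ and $s_m$ are the invariants and local slices of \cite{ElmerKohls}. It is convenient to have a second name for the same forms: for $m\le i$ let
\[
y_{m,i}:=q_{\lfloor(i-m)/2\rfloor,\,2m+\varepsilon},\qquad\text{where }\varepsilon\in\{0,1\},\ \varepsilon\equiv m+i\bmod2.
\]
This form has weight $m+i$, and we shall see that it involves exactly the variables $x_m,\ldots,x_i$.

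For $0\ne b\in R_n$ let $\nu(b)$ be the largest $N$ with $D^Nb\ne0$. If $\nu(a)\le\nu(b)=N$, put
\[
\langle a,b\rangle:=\sum_{l=0}^N(-1)^l(D^la)(D^{N-l}b).
\]
This is a variant of the classical semitransvectant. It lies in $A_n$, because its image under $D$ telescopes to $aD^{N+1}b\pm bD^{N+1}a=0$. We define
\[
h_{m,i}:=\begin{cases}\langle y_{m,i},s_m^{2m}\rangle&\text{if }i=m+2,\\ \langle y_{m,i},t_m^{m+1}\rangle&\text{if }m+3\le i\le n,\end{cases}\qquad\text{for }0\le m<c,
\]
and
\[
u_m:=\langle x_m,t_m^{\lceil m/2\rceil}\rangle\qquad\text{for }1\le m<c.
\]
If $4\mid n$ we put $u_c:=w_c$. If $n$ is even we put $h'_m:=h_{m,n}$ for $1\le m<c$. In all other cases $u_m$ and $h'_m$ denote zero. Finally, for $2\le k\le n+c$ let
\begin{equation}\label{DefG}
g_k:=\begin{cases}f_{k/2}&\text{if $k$ is even and }k\le n,\\[1mm]
\displaystyle\sum_lh_{l,k-l}+u_{k-2c}+h'_{k-2c-1}&\text{otherwise},\end{cases}
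\end{equation}
where the sum runs over all $l$ with $0\le l<c$ and $l+2\le k-l\le2c-1$.

\begin{Theorem}\label{SetTheorem}
For $n\ge5$, the $\lceil3n/2\rceil$ invariants
\[
x_0,\ g_2,\ g_3,\ \ldots,\ g_{n+c}
\]
form a separating set $G_n$ for $A_n$. They have degree at most $n+3$, except that for odd $n$ the invariant $g_{n+1}$ has degree at most $2n$.
\end{Theorem}

\begin{Theorem}\label{SizeTheorem}
Let $\kk$ be algebraically closed and $n\ge3$. Then every separating set for $A_n$ has at least $\lceil3n/2\rceil-1$ elements. Thus
\[
\lceil3n/2\rceil-1\le\gamma_n\le\lceil3n/2\rceil.
\]
The lower bound is attained for $n\le6$.
\end{Theorem}

The lower bound holds for arbitrary invariants, homogeneous or not. We have not been able to decide which of the two values $\gamma_n$ takes for $n\ge7$. Nor do we claim that a single set is optimal for both size and degree. The table compares our results with those of \cite{ElmerKohls}.

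\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c|c|c|c}
$n$&5&6&7&8&9&10&11&12&16&20\\ \hline
$|E_n|$&16&20&28&34&43&49&61&69&116&175\\
$|G_n|$&8&9&11&12&14&15&17&18&24&30\\ \hline
$2n+1$&11&13&15&17&19&21&23&25&33&41\\
$\beta_n$&7&5&8&5&10&6&12&7&9&11
\end{tabular}
\end{center}

\section{A criterion for separation}\label{CriterionSection}

We first check that the definitions above make sense.

\begin{Lemma}\label{Quadrics}
We have $D^eq_{m,e}=f_m$ and $Df_m=0$, so $\nu(q_{m,e})=e$. The monomials occurring in $q_{m,e}$ are exactly the $x_lx_{2m+e-l}$ with $\lfloor e/2\rfloor\le l\le2m+\lceil e/2\rceil$.
\end{Lemma}

\begin{proof}
For any polynomial $F(X)$ put $Q_k(F):=\sum_{l=0}^k(-1)^lF(l)x_lx_{k-l}$. Then
\[
DQ_k(F)=Q_{k-1}\big(F(X)-F(X+1)\big).
\]
The polynomial $P$ has degree $e$ and leading coefficient $(-1)^e/(2\cdot e!)$. Hence $D^eq_{m,e}=Q_{2m}(\frac12)=f_m$ and $Df_m=0$. Since $P(k-X)=(-1)^kP(X)$, the terms of $q_{m,e}$ with indices $l$ and $k-l$ are equal. The integer zeros of $P$ are $0,\ldots,\alpha-1$ and $k-\alpha+1,\ldots,k$, which gives the last claim.
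\end{proof}

In particular $q_{m,e}\in R_n$ if and only if $e\le2(n-2m)$, and $s_m,t_m\in R_{2m+1}$. The form $y_{m,i}$ lies in $R_i$ and contains the monomial $x_mx_i$. Its index $\nu(y_{m,i})$ is $2m$ or $2m+1$ according as $m+i$ is even or odd. So $h_{m,i}$ and $u_m$ are well defined elements of $A_n$. Note that $h_{m,i}$ is homogeneous of even degree, and that
\begin{equation}\label{fmod}
f_m\equiv\tfrac12(-1)^mx_m^2\mod J_m.
\end{equation}

Write $b^\flat:=D^{\nu(b)}b$. By Leibniz's rule, $\nu(b_1b_2)=\nu(b_1)+\nu(b_2)$, and $(b_1b_2)^\flat$ is a nonzero scalar multiple of $b_1^\flat b_2^\flat$. Thus if $b$ is a product of $r$ forms $q_{m,e}$ with the same $m$, then $b^\flat$ is a nonzero multiple of $f_m^r$. As $D^lx_m\in J_m$ for $l\ge1$, it follows that
\begin{equation}\label{umod}
u_m\equiv\lambda x_m^{2\lceil m/2\rceil+1}\mod J_m\qquad\text{for some }\lambda\in\kk^*\quad(1\le m<c).
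\end{equation}

Consider the $D$-stable subalgebras
\[
B_{m,i}:=\kk[x_0,\ldots,x_{i-1}]+J_m\subseteq R_n.
\]
A monomial outside $B_{m,i}$ involves only variables of index at least $m$, and some variable of index at least $i$. Therefore
\begin{equation}\label{LowWeight}
\text{every form of degree $d$ and weight less than $(d-1)m+i$ lies in $B_{m,i}$.}
\end{equation}

\begin{Def}
A pair $(m,i)$ is \emph{admissible} if $0\le m<c$ and $m+2\le i\le n$. For such a pair, an \emph{$(m,i)$-pivot} is an invariant lying in $\lambda x_m^rx_i+B_{m,i}$ for some $\lambda\in\kk^*$ and $r\ge0$.
\end{Def}

For example, if $m+i$ is even and at most $n$, then $f_{(m+i)/2}$ is an $(m,i)$-pivot.

\begin{Lemma}\label{MakePivot}
Let $(m,i)$ be admissible and let $a\in\lambda x_m^rx_i+B_{m,i}$ with $\lambda\in\kk^*$. Suppose that $b\in B_{m,i}$ satisfies $\nu(b)\ge\nu(a)$, and that $b^\flat$ is congruent modulo $J_m$ to a nonzero scalar multiple of a power of $x_m$. Then $\langle a,b\rangle$ is an $(m,i)$-pivot. In particular, $h_{m,i}$ is an $(m,i)$-pivot.
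\end{Lemma}

\begin{proof}
Since $Dx_m\in J_m$, we have $Da\in B_{m,i}$. Hence $\langle a,b\rangle\in ab^\flat+B_{m,i}$, which proves the first claim. For the second, \eqref{LowWeight} gives $s_m\in B_{m,i}$, and also $t_m\in B_{m,i}$ if $i\ge m+3$.
\end{proof}

As in \cite{ElmerKohls}, we sort the points of $V_n$ by their first nonzero coordinate. Let
\[
Z_m:=\{v\in V_n:v_0=\ldots=v_{m-1}=0,\ v_m\ne0\}.
\]
For $v\in Z_m$ and $m<c$ we have $(\tau*v)_m=v_m$ and $(\tau*v)_{m+1}=v_{m+1}+\tau v_m$. So the orbit of $v$ contains a point whose coordinate of index $m+1$ is zero. We call such a point \emph{normalised}.

\begin{Lemma}\label{Triangular}
Let $m<c$ and $L\le n$, and let $v,v'\in Z_m$ be normalised with $v_m=v'_m$. Suppose that for each $i=m+2,\ldots,L$ some $(m,i)$-pivot takes the same value at $v$ and $v'$. Then $v_i=v_i'$ for all $i\le L$.
\end{Lemma}

\begin{proof}
The claim holds for $i\le m+1$. If $v$ and $v'$ agree in all coordinates of index less than $i$, then no element of $B_{m,i}$ separates them. The $(m,i)$-pivot then gives $\lambda v_m^r(v_i-v_i')=0$.
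\end{proof}

\begin{Prop}\label{Criterion}
Let $S\subseteq A_n$ contain $x_0,f_1,\ldots,f_{\lfloor n/2\rfloor}$ and an $(m,i)$-pivot for every admissible pair. Suppose that $v,v'$ are separated by $A_n$ but not by $S$. Then $v,v'\in Z_m$ and $v'_m=-v_m$ for some $m$, where either $1\le m<c$, or $m=c$ and $4\mid n$.
\end{Prop}

\begin{proof}
Let $m$ be minimal with $(v_m,v'_m)\ne(0,0)$. Proposition~\ref{EK}(a) shows that $m\le n/2$. By \eqref{fmod} we have $v'_m=\pm v_m$, and the sign is $+$ if $m=0$, as $x_0\in S$. If $m=c$, the claim follows from Proposition~\ref{EK}(a). If $m<c$ and $v'_m=v_m$, then after normalising, Lemma~\ref{Triangular} with $L=n$ shows that $v$ and $v'$ lie in one orbit, a contradiction.
\end{proof}

In the same way, \eqref{fmod}, \eqref{umod} and Lemma~\ref{Triangular} recover the following known fact (see \cite[Proposition~2.1]{DufresneKohls}):
\begin{equation}\label{Orbits}
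\text{if $v\in Z_m$, $m<c$, and $A_n$ does not separate $v$ and $v'$, then $v'\in\Ga*v$.}
\end{equation}

\section{Construction of a small separating set}\label{ConstructionSection}

There are about $\frac38n^2$ admissible pairs. The saving in Theorem~\ref{SetTheorem} arises because one invariant can serve as a pivot for all pairs with the same value of $m+i$. Adding up equations along antidiagonals is a familiar device in the study of arithmetical rank, compare \cite{SchmittVogel}. The next lemma makes it available here.

\begin{Lemma}\label{Antidiagonal}
Let $(l,k-l)$ be admissible, $k\ge3$, and let $m\ne l$ with $0\le k-m\le n+1$. Then $h_{l,k-l}\in B_{m,k-m}$.
\end{Lemma}

\begin{proof}
Write $B:=B_{m,k-m}$, $y:=y_{l,k-l}$ and $h_{l,k-l}=\langle y,b\rangle$. Since $k\ge3$, the element $b$ is a positive power of a quadratic form of weight less than $k$. The form $Dy$ also has weight less than $k$. So $b,Dy\in B$ by \eqref{LowWeight}, and it remains to show that $yb^\flat\in B$. If $m<l$, then $y\in R_{k-l}\subseteq B$. If $m>l$, then $b^\flat$ is divisible by $f_l\in J_m$.
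\end{proof}

We call a polynomial \emph{even} if all of its monomials have even degree.

\begin{proof}[Proof of Theorem~\ref{SetTheorem}]
The set $G_n$ contains $x_0,f_1,\ldots,f_{\lfloor n/2\rfloor}$. We show first that it contains all the pivots required by Proposition~\ref{Criterion}.

{\it 1st Step: if $(m,i)$ is admissible and $i\le2c-1$, then $g_{m+i}$ is an $(m,i)$-pivot, and it is congruent modulo $J_m$ to an even polynomial.} Put $k:=m+i$. The claim is clear if $g_k=f_{k/2}$. Otherwise the sum in \eqref{DefG} contains the pivot $h_{m,i}$, and its other terms lie in $B_{m,i}$ by Lemma~\ref{Antidiagonal}. As $k-2c<m$, we have $u_{k-2c}\in J_m$ by \eqref{umod}. If the last term is nonzero, then $n=2c$ and it equals $h_{l,n}$ with $l<m$ and $l+n=k-1$. It therefore lies in $B_{m,i-1}\subseteq B_{m,i}$. All terms other than $u_{k-2c}$ are even.

{\it 2nd Step: if $n=2c$, then $G_n$ contains an $(m,n)$-pivot for every $m<c$.} For $m=0$ take $g_n=f_c$. For $m\ge1$ take
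\[
g_{n+m+1}=\sum_lh_{l,n+m+1-l}+u_{m+1}+h_{m,n}.
\]
The terms of the sum lie in $R_{2c-1}\subseteq B_{m,n}$, and so does $u_{m+1}$ if $m+1<c$. If $m+1=c$, then $u_{m+1}$ is zero or a cubic form of weight $3c$. Since $c\ge3$ we have $3c<2m+n$, so $u_{m+1}\in B_{m,n}$ by \eqref{LowWeight}.

Now suppose that $v,v'$ are separated by $A_n$ but not by $G_n$. By Proposition~\ref{Criterion} we have $v,v'\in Z_m$ and $v'_m=-v_m$, and there are two cases to exclude.

{\it 3rd Step: the case $1\le m<c$.} We may assume that $v$ and $v'$ are normalised. The pivots of the first step take the same value at $-v'$ as at $v'$, and hence as at $v$. Lemma~\ref{Triangular}, applied to $v$ and $-v'$, gives
\[
v_i=-v'_i\qquad\text{for all }i\le2c-1.
\]
Let $k:=2c+m$, so that $n<k\le n+c$, and write $g_k=u_m+g$. The index $l=m$ does not occur in the sum in \eqref{DefG}. So Lemma~\ref{Antidiagonal}, applied as in the first step, shows that $g$ is an even element of $B_{m,2c}$. Hence $g(v)=g(-v')=g(v')$. On the other hand $u_m(v')=-u_m(v)\ne0$ by \eqref{umod}. Thus $g_k$ separates $v$ and $v'$, a contradiction.

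{\it 4th Step: the case $m=c$, $4\mid n$.} Here $g_{n+c}=w_c+h_{c-1,n}$. By Proposition~\ref{EK}(a), the even invariant $h_{c-1,n}$ is congruent modulo $J_c$ to a polynomial in $x_c^2$. So $g_{n+c}(v)-g_{n+c}(v')=2v_c^3\ne0$, again a contradiction.

It remains to bound the degrees. We have $\deg u_m\le c+1$ for all $m$, and $\deg h_{m,i}=2m+4\le n+3$ for $i\ge m+3$. As $n\ge5$, no $h'_m$ is of the form $h_{m,m+2}$. So $h_{m,m+2}$ occurs in $g_k$ only if $k=2m+2>n$. This forces $n=2m+1$ and $k=n+1$, and then $\deg h_{m,m+2}=4m+2=2n$.
\end{proof}

\section{A lower bound for the size}\label{SizeSection}

We use the following case of Grothendieck's connectedness theorem, see \cite[Expos\'e~XIII, Th\'eor\`eme~2.1]{SGA2} or \cite[Chapter~19]{BrodmannSharp}.

\begin{Theorem}\label{Connectedness}
Let $\mathcal O$ be a complete Noetherian local domain of dimension $N$, and let $I$ be a proper ideal generated by at most $N-2$ elements. Then the punctured spectrum of $\mathcal O/I$ is connected.
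\end{Theorem}

In \cite{DufresneRefl,Elmer}, connectedness theorems are applied to the variety of unseparated pairs in $V\times V$. For $V_n$ this variety is irreducible unless $n\equiv2\bmod4$, by \cite{DufresneKohls}. We therefore first intersect it with an affine subspace, chosen so that the intersection consists of two pieces meeting in a single point.

\begin{proof}[Proof of Theorem~\ref{SizeTheorem}]
Let $\ee_0,\ldots,\ee_n$ be the standard basis of $V_n$, and put
\[
p:=\ee_{n-1},\qquad W:=p+\kk\ee_0+\ldots+\kk\ee_{c-1},\qquad H:=\{v\in V_n:v_n=0\}.
\]
Since $n\ge3$ we have $c-1<n-1$, so every $v\in W$ has $v_{n-1}=1$ and $v_n=0$. The affine space $W\times H$ has dimension $n+c$. Let $Y\subseteq W\times H$ be the closed set of pairs which are not separated by $A_n$. It contains the diagonal $\Gamma:=\{(v,v):v\in W\}$. Let $Y'$ be the closure of $Y\setminus\Gamma$. We claim that
\begin{equation}\label{OnePoint}
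\Gamma\cap Y'=\{(p,p)\}.
\end{equation}

As $n-1>n/2$, all invariants are constant on the line $\kk p$, by Proposition~\ref{EK}(a). So $Y'$ contains the line $\{p\}\times\kk p$, and in particular the point $(p,p)$.

Every other point of $\Gamma$ lies in one of the open sets
\[
U_m:=\{(v,v')\in W\times H:f_m(v)\ne0\},\qquad0\le m<c,
\]
by \eqref{fmod}. On $U_m$ consider the regular functions
\[
\tau:=\frac{s_m(v')-s_m(v)}{f_m(v)},\qquad\rho:=1+\sum_{l=2}^n\frac{\tau^{l-1}}{l!}v_{n-l}.
\]
Let $(v,v')\in Y\cap U_m$. Then $v\ne p$, so $v$ lies in one of $Z_0,\ldots,Z_{c-1}$, and $v'\in\Ga*v$ by \eqref{Orbits}. Since $Ds_m=f_m$ is invariant, we must have $v'=\tau*v$. The last coordinate of this equation reads $0=\tau\rho$. Hence $\rho$ vanishes on $(Y\setminus\Gamma)\cap U_m$, and so on $Y'\cap U_m$. But $\rho=1$ on $\Gamma\cap U_m$. This proves \eqref{OnePoint}.

Now let $\{\sigma_1,\ldots,\sigma_r\}$ be a separating set. Then $Y=\Gamma\cup Y'$ is the zero set of the $r$ functions $\sigma_l(v)-\sigma_l(v')$ on $W\times H$. Let $I$ be the ideal they generate in the completed local ring $\mathcal O$ of $W\times H$ at $(p,p)$. Both $\Gamma$ and $Y'$ have positive dimension at $(p,p)$. By \eqref{OnePoint} and the Nullstellensatz, the punctured spectrum of $\mathcal O/I$ is the disjoint union of two nonempty closed sets. Theorem~\ref{Connectedness} gives $r\ge n+c-1$.

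In view of Theorem~\ref{SetTheorem}, it remains to attain this bound for $n\le6$. For $n=3,4$ use (C3). For $n=5,6$ we use
\[
u_1=x_1f_1-x_0s_1,\qquad w_2=x_2^3-3x_1x_2x_3+3x_1^2x_4+\tfrac92x_0x_3^2-6x_0x_2x_4.
\]
Here $u_1$ is a $(0,3)$-pivot. The invariant $g:=w_2+x_0h_{0,5}$ is both a $(0,5)$-pivot and a $(1,4)$-pivot, and $g\equiv x_2^3\bmod J_2$. By Lemma~\ref{Antidiagonal}, the sets
\begin{align*}
&\{x_0,\ f_1,\ u_1,\ f_2,\ g,\ h_{1,5}+h_{2,4},\ h_{2,5}\}&&\text{for }n=5,\\
&\{x_0,\ f_1,\ u_1,\ f_2,\ g,\ f_3,\ h_{1,6}+h_{2,5},\ h_{2,6}\}&&\text{for }n=6
\end{align*}
satisfy the hypothesis of Proposition~\ref{Criterion}. The two cases $m=1$ and $m=2$ in its conclusion are excluded by $u_1$ and $g$ respectively, so both sets are separating.
\end{proof}

\section{The optimal degree}\label{DegreeSection}

Let $d_n$ denote the value claimed for $\beta_n$ in Theorem~\ref{DegreeTheorem}.

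\begin{proof}[Proof of Theorem~\ref{DegreeTheorem}]
We begin with $\beta_n\ge d_n$. Let $m:=c-1$ and $\delta:=n-2m$, so that $\delta=1$ for odd $n$ and $\delta=2$ for even $n$. For $m+2\le i\le n$, the points $\ee_m$ and $\ee_m+\ee_i$ are separated by the pivot $h_{m,i}$. Any invariant which separates them contains a monomial $x_m^ax_i^b$ with $b\ge1$. By (C1) we have $2(am+bi)\le n(a+b)$, that is,
\begin{equation}\label{Slope}
a\delta\ge b(2i-n).
\end{equation}
Taking $i=n$ gives $a+b\ge n/\delta+1$. This is the required bound unless $n=5$ or $n=6$.

In these two cases $m=2$, and we take $i=5$. Suppose that an invariant of degree less than $d_n$ separates $\ee_2$ and $\ee_2+\ee_5$. By \eqref{Slope}, it contains $x_2^5x_5$ if $n=5$, and it contains $x_2^2x_5$ or $x_2^3x_5$ if $n=6$. However,
\begin{gather*}
N_5(6,15)=N_5(6,14)=32,\\
N_6(3,9)=N_6(3,8)=8,\qquad N_6(4,11)=N_6(4,10)=16.
\end{gather*}
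By (C1) there are no nonzero invariants of the corresponding degrees and weights, a contradiction.

We turn to $\beta_n\le d_n$. For $n\le4$ this follows from (C3), so let $n\ge5$. By Lemma~\ref{SmallPivots} below, every admissible pair has a pivot of degree at most $d_n$. Let $S$ consist of these pivots together with $x_0,f_1,\ldots,f_{\lfloor n/2\rfloor}$ and $u_1,\ldots,u_c$. The $u_m$ have degree at most $c+1\le d_n$. By \eqref{umod} and Proposition~\ref{EK}(b), they separate all pairs appearing in the conclusion of Proposition~\ref{Criterion}. Hence $S$ is a separating set.
\end{proof}

\section{The existence of pivots of small degree}\label{PivotSection}

\begin{Lemma}\label{SmallPivots}
Let $n\ge5$. For every admissible pair $(m,i)$ there is an $(m,i)$-pivot of degree at most $d_n$.
\end{Lemma}

\begin{proof}
Put $j:=i-m\ge2$, $\delta:=n-2m\ge1$ and $B:=B_{m,i}$. Recall that $q_{m,e}\in R_n$ for $e\le2\delta$. If moreover $e<j$, then $q_{m,e}\in B$ by \eqref{LowWeight}. Except where we compute directly, the brackets below are pivots by Lemma~\ref{MakePivot}. Note that $d_6=d_8=5$, and that $d_n\ge6$ for all other $n\ge5$.

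{\it 1st Case: $j\le2\delta$.} If $j\ge m+2$, then $2(j-1)\ge i$, and $\langle x_i,q_{m,j-1}^2\rangle$ is a pivot of degree $5$. So let $j\le m+1$. Then $q_{m,j}$ contains the monomial $x_mx_i$ by Lemma~\ref{Quadrics}, and its other monomials lie in $B$. Hence $\langle q_{m,j},s_mq_{m,j-1}\rangle$ is a pivot of degree $6$.

This suffices unless $n\in\{6,8\}$, in which case $m\le3$ and $j\le4$. If $j$ is even, then
\[
\langle q_{m,j},q_{m,j}\rangle\in2f_mq_{m,j}+B
\]
is a pivot of degree $4$. If $j=3$, then $m\in\{2,3\}$. We put $b:=q_{m,3}\,q_{m,m}$, so that $\nu(b)=i$, and consider the invariant
\[
\langle x_i,b\rangle=\sum_{r=0}^i(-1)^{i-r}x_rD^rb
\]
of degree $5$. The terms with $r<m$ lie in $J_m$. For $r>m$, no factor $q_{m,3}$ survives undifferentiated in $D^rb$, so $D^rb\in B$. Finally $D^mb\in(m-1)f_mq_{m,3}+B$. Hence
\[
\langle x_i,b\rangle\in\binom{m+3}{3}f_m^2x_i-(m-1)x_mf_mq_{m,3}+B.
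\]
The coefficient of $x_2x_5$ in $q_{2,3}$ is $-\frac52$, and that of $x_3x_6$ in $q_{3,3}$ is $\frac92$. By \eqref{fmod}, our invariant lies in $\frac{15}4x_2^4x_5+B$ if $m=2$, and in $\frac{19}2x_3^4x_6+B$ if $m=3$. So it is a pivot.

{\it 2nd Case: $j>2\delta$.} Now $q:=q_{m,2\delta}\in B$, and $\langle x_i,q^{\lceil i/(2\delta)\rceil}\rangle$ is a pivot of degree at most $1+2\lceil n/(2\delta)\rceil$. This number is at most $d_n$ in each of the following situations:
\begin{itemize}
\item $n$ is odd and $\delta\ge3$;
\item $n$ is even and $\delta\ge4$;
\item $4\mid n$ and $\delta=2$;
\item $n\in\{5,6\}$.
\end{itemize}
We may thus assume that $n\ge7$, and that either $\delta=1$, or $\delta=2$ and $m$ is even. Then $\delta$ divides $m$, and
\[
d_n=1+n/\delta=2+2m/\delta.
\]
Put $a:=y_{m-1,i+1}$ if $i<n$, and $a:=y_{m,n}$ if $i=n$ and $m+n$ is even. In both situations $\nu(a)\le2m=\nu(q^{m/\delta})$. By Lemma~\ref{Quadrics}, the form $a$ contains $x_mx_i$, and its other monomials lie in $B$. So $\langle a,q^{m/\delta}\rangle$ is a pivot of degree $d_n$.

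There remains the possibility that $i=n$ and $m+n$ is odd. Then $n=2m+1$ with $m$ even and $m\ge4$. The invariant $w_m\in A_{2m}\subseteq A_n$ has degree $3$ and weight $3m$, and $3n-6m=3$. By (C2) there is a cubic form $z\in R_n$ of weight $3m+3$ with $D^3z=w_m$. As $3m+3<2m+n$, we have $z\in B$ by \eqref{LowWeight}. The element $b:=z\,t_m^{m-1}\in B$ satisfies $\nu(b)=3+2(m-1)=n$, and $b^\flat$ is a nonzero scalar multiple of $w_mf_m^{m-1}$. Hence $\langle x_n,b\rangle$ is a pivot of degree $2m+2=d_n$.
\end{proof}

\end{document}
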